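\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.75]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\Var}{\operatorname{Var}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Approximation and support theorems for stochastic evolution
equations with arbitrary maximal monotone drift}
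\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Wong--Zakai approximation theorem and the
Stroock--Varadhan support theorem for stochastic evolution equations on
a Hilbert space with nonlinear multiplicative noise and an arbitrary
maximal monotone drift. No coercivity, growth, compactness or interior
point condition is imposed on the drift, which need not be a
subdifferential. Both theorems follow from an invariance principle for
equations forced by a superposition of short independent pulses, which
covers polygonal and mollified Wiener processes, Ornstein--Uhlenbeck
noise, and random walks. The results apply, for instance, to obstacle
problems, to the total variation flow, to wave equations with monotone
damping, and to diffusions reflected in any closed convex set. We also
show that they cannot be obtained from continuity of the solution map in
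the H\"older rough path metrics.
\end{abstract}

\section{Introduction}
We study equations on a separable Hilbert space $H$ of the type
\begin{equation}\label{eq:0}
  dX+AX\,dt\ni b(t,X)\,dt+\sigma(X)\circ dW,\qquad X_0=x,
\end{equation}
where $A$ is a maximal monotone operator, possibly multivalued, $W$ is a
Wiener process with values in a second Hilbert space, $b$ and $\sigma$
are Lipschitz continuous, and $\circ$ indicates that the Stratonovich
correction is added to the drift. The hypotheses are listed in
\S\ref{sec:ass}.

Two classical theorems relate an ordinary Stratonovich equation to
deterministic ones. By the theorem of Wong and Zakai \cite{WZ}, its
solution is the limit of the solutions obtained by smoothing the noise.
By the theorem of Stroock and Varadhan \cite{SV}, the support of its law
is the closure of the set of trajectories obtained by replacing the
noise with a control. The purpose of this paper is to show that both
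statements hold for \eqref{eq:0}, for \emph{every} maximal monotone
operator $A$. More generally, we prove an invariance principle: if
$w_\delta$ is a sum of independent centered pulses, not necessarily
Gaussian, on the time scale $\delta$, then the solutions to
\begin{equation}\label{eq:Y}
  dY+AY\,dt\ni b(t,Y)\,dt+\sigma(Y)\,dw_\delta,\qquad Y_0=x,
\end{equation}
converge in law in $C([0,T];H)$ as $\delta\to0$. The correction term in
the limit is the same as for $A=0$.

Multivalued drifts describe constraints, friction and phase changes, and
white noise is an idealization of a forcing with short correlation time.
One could expect a constraint to interact with the fast oscillations of
the forcing, and thus to leave an additional term in the limit. Our
result shows that this does not happen for centered pulses. It does
happen for deterministic ones, whose resonance with $A$ may even make
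the solutions diverge (Remark~\ref{rmk:res}). The support theorem, in
turn, reduces irreducibility and invariance of closed sets for
\eqref{eq:0} to questions on a deterministic control system.

\medskip

We now describe what was known. In finite dimension, both theorems are
available for reflected diffusions (see \cite{AS,DP,RW}). Ren and Xu
\cite{RX} proved them for $A=\partial\varphi$, where $\varphi$ is
bounded on a closed domain with non-empty interior and the coefficients
are of class $C^3_b$. These works rely on the finite variation of the
term $\int AX\,dt$, which is lost in infinite dimension.

For infinite-dimensional $H$, the case of linear $A$ is treated in
\cite{Nak,TZ}, and hydrodynamical systems in \cite{CM}. The most general
results for nonlinear drifts that we know of are those of Ma and Zhu
\cite{MZ} and of Kumar, Kinra and Mohan \cite{KKM}. They allow for
locally monotone operators, but these must be single-valued, coercive
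and of polynomial growth on a Gelfand triple, and the diffusion
coefficient must be Fr\'echet differentiable. The last condition
excludes nonlinear superposition operators on $L^2$. Monotone equations
with linear noise, which can be removed by a change of unknown, are
considered in \cite{BBHT}. Existence and uniqueness for singular or
multivalued drifts have been established under various structural
conditions (see, e.g., \cite{BR,GT,MS18,MS20,Ras}). To our knowledge,
however, neither the Wong--Zakai theorem nor the support theorem was
known for such equations with nonlinear multiplicative noise, even for
the parabolic obstacle problem.

\medskip

Let us indicate the main difficulty. The correction term arises from the
response of $Y$ to a single pulse. Here the flow generated by $A$ is not
differentiable, and no compactness is at hand. We use instead that the
projection of $\int AY\,dt$ on any space $V$ spanned by finitely many
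differences of points of $\dom(A)$ has finite variation. This implies
that, on average over time, a pulse with values in $V$ is transmitted to
the solution unchanged to leading order (Lemma~\ref{lm:trans}). The
response is measured by deleting one pulse at a time, in the spirit of
the methods of Lindeberg and Stein. The bound on the variation
deteriorates as $V$ grows, so it is essential that it enters only terms
that vanish with $\delta$. The remaining errors are quadratic, with
constants independent of $V$, and Gronwall's inequality applies. The
method gives no rate of convergence, and does not cover noise depending
on the gradient of the solution.

\medskip

The paper has the following structure. Assumptions and the notion of
solution are in \S\ref{sec:ass}. In \S\ref{sec:ito} we prepare the
calculus for solutions that is needed later, adapting arguments of
C\'epa \cite{Cepa} and R\u{a}\c{s}canu \cite{Ras}. The invariance
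principle and the Wong--Zakai theorem are proved in \S\ref{sec:inv}, and
the support theorem in \S\ref{sec:supp}. Examples are collected in
\S\ref{sec:ex}.

\section{Assumptions and preliminaries}\label{sec:ass}
\subsection{Notation and terminology}
Throughout, $T>0$ is fixed, $H$ and $E$ are real separable Hilbert
spaces, and $\cK(E,H)$ is the space of compact operators from $E$ to $H$
with the operator norm. The adjoint of $G$ is $G^\top$. We write
$\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, also for vector-valued
random variables, $\Var(f;I)$ for the total variation of $f$ on $I$, and
$f^*_t:=\sup_{s\le t}\norm{f_s}$. Filtrations satisfy the usual
conditions.

An \emph{input} is a process $N=\int_0^\cdot F\,ds+M$ with values in a
Hilbert space, where $F$ is progressive with integrable paths and $M$ is
a continuous local martingale with $M_0=0$. Its scalar quadratic
variation is $[N]=[M]$. If $D$ is a continuous adapted process, we set
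\[
  \cE(D,N)_t:=\norm{D_t}^2-2\int_0^t\ip{D}{dN}-[N]_t .
\]
By It\^o's formula, this process is constant if $D-N$ is constant.

\subsection{Assumptions}
Let $A\subset H\times H$ be maximal monotone, $K:=\overline{\dom(A)}$,
and $x\in K$. We use the following facts from \cite[Chapter~III]{Bre}.
For $f\in L^1(0,T;H)$, the problem $\dot u+Au\ni f$, $u_0=x$, has a
unique weak solution $u\in C([0,T];K)$. Two weak solutions satisfy
\begin{equation}\label{eq:det}
  \norm{u_t-u'_t}^2\le\norm{u_s-u'_s}^2+2\int_s^t\ip{u-u'}{f-f'}\,dr,
  \qquad s\le t.
\end{equation}
If $x\in\dom(A)$ and $f$ has finite variation, then $u$ is Lipschitz
continuous and satisfies the inclusion almost everywhere. The
contraction semigroup on $K$ corresponding to $f=0$ is denoted by $S$.

We adopt the normalization that \emph{$\dom(A)-\dom(A)$ spans a dense
subspace of $H$}. This entails no loss of generality (cf.~\cite{GPS} for
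the finite-dimensional case). Indeed, translate so that $0\in\dom(A)$,
and let $H_0$ be the closed span of $\dom(A)$. By maximality, the sets
$Az$ are invariant under translation by $H_0^\perp$. Hence
$A\cap(H_0\times H_0)$ is maximal monotone in $H_0$, and a weak solution
depends only on the projection of $f$ on $H_0$. One thus replaces $H$ by
$H_0$, and $b$, $\sigma$ by their projections.

The coefficients satisfy the following conditions.
\begin{itemize}
\item[(H1)] $b:[0,T]\times H\to H$ is Borel measurable and Lipschitz
  continuous in the second variable, uniformly in the first, and
  $b(\cdot,0)$ is bounded.
\item[(H2)] $\sigma:H\to\cK(E,H)$ is Lipschitz continuous.
\item[(H3)] There is a Lipschitz continuous map $\sigma_2$ from $H$ to
  the space of bounded bilinear maps $E\times E\to H$ such that
  \[
    \sigma_2(y)(e,e')=\lim_{t\to0}
    \frac{\sigma(y+t\sigma(y)e)e'-\sigma(y)e'}{t}
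    \qquad\forall y\in H,\ e,e'\in E.
  \]
\end{itemize}
Only directional derivatives appear in (H3), so superposition operators
are allowed (see \S\ref{sec:ex}).

\begin{defi}\label{def:sol}
Let $N$ be an $H$-valued input. A solution to $dX+AX\,dt\ni dN$ is a
continuous adapted $K$-valued process $X$ such that, for every
$(z,\zeta)\in A$, almost surely,
\begin{equation}\label{eq:def}
  \norm{X_t-z}^2\le\norm{X_s-z}^2+2\int_s^t\ip{X-z}{dN-\zeta\,dr}
  +[N]_t-[N]_s\qquad\forall s\le t.
\end{equation}
We call $\kappa:=X_0+N-X$ the reaction of $X$.
\end{defi}

This is the stochastic form of the integral solutions of B\'enilan and
Br\'ezis (see \cite{Bre}), and a variant of the stochastic variational
inequalities of \cite{BR}. By monotonicity, it is satisfied by any
strong or variational solution to which It\^o's formula for
$\norm{X-z}^2$ applies. Expanding the squares, \eqref{eq:def} becomes
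\begin{equation}\label{eq:def2}
  \cE(X,N)_t-\cE(X,N)_s+2\ip{z}{\kappa_t-\kappa_s}
  +2\int_s^t\ip{\zeta}{X-z}\,dr\le0 .
\end{equation}
Since $A$ is separable, the exceptional set can be chosen independently
of $(z,\zeta)$.

Equations such as \eqref{eq:Y} are understood with the input
$\int b(t,Y)\,dt+\int\sigma(Y)\,dw_\delta$, with an It\^o integral. If
$W$ is an $E$-valued Wiener process with trace-class covariance $Q$,
and $(f_i)$ are orthonormal eigenvectors corresponding to the strictly
positive eigenvalues $(q_i)$ of $Q$, then \eqref{eq:0} means
\[
  dX+AX\,dt\ni\bigl(b(t,X)+c_Q(X)\bigr)\,dt+\sigma(X)\,dW,\qquad
  c_Q(y):=\frac12\sum_iq_i\,\sigma_2(y)(f_i,f_i).
\]
Our main results, Theorems~\ref{thm:inv}, \ref{thm:WZ} and
\ref{thm:supp}, require nothing more of $A$, $b$ and $\sigma$.

\section{An It\^o inequality and its consequences}\label{sec:ito}
Fix pairs $(z_i,\zeta_i)\in A$, $i\ge0$, such that $(z_i)$ is dense in
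$\dom(A)$. Let $V_i$ be the span of $z_1-z_0,\dots,z_i-z_0$, and $P_i$
the orthogonal projection on it. Then $P_i\to I$ strongly. In what
follows $V$ is one of these spaces, $P$ is the projection on it, and
$C_V$ is a constant that may depend on $V$. All statements of this
section hold as well on subintervals of $[0,T]$.

\begin{lemma}\label{lm:shift}
Let $D$ be continuous and adapted, and let $N$ be an input such that
$J:=P(D_0+N-D)$ has finite variation. For every $V$-valued input $m$,
\[
  \cE(D-m,N-m)=\cE(D,N)+2\int_0^\cdot\ip{m}{dJ}.
\]
\end{lemma}
\begin{proof}
The process $PD$ is a finite-dimensional semimartingale, hence
\[
  \ip{D}{m}=\int\ip{D}{dm}+\int\ip{m}{dN}-\int\ip{m}{dJ}+[N,m].
\]
Expand $\cE(D-m,N-m)$, and use this identity and $\cE(m,m)=0$.
\end{proof}

The next lemma is C\'epa's estimate \cite{Cepa}, applied in the
directions of $V$ only.

\begin{lemma}\label{lm:var}
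There are $\bar z\in H$ and $r>0$, depending on $V$, such that any
solution $X$ with input $N$ and reaction $\kappa$ satisfies, for
$s\le t$,
\[
  \cE(X-\bar z,N)_t+2r\Var(P\kappa;[s,t])
  \le\cE(X-\bar z,N)_s+C_V\int_s^t(1+\norm{X}).
\]
\end{lemma}
\begin{proof}
Let $V=V_i$ and let $\bar z$ be the barycenter of $z_0,\dots,z_i$. The
convex hull of the points $z_j-\bar z$, $j\le i$, contains a ball of $V$
centered at zero, of radius $r>0$ say. Therefore
$\max_j\ip{z_j-\bar z}{y}\ge r\norm{Py}$ for all $y\in H$. Moreover,
$\cE(X-\bar z,N)-\cE(X,N)-2\ip{\bar z}{\kappa}$ is constant. Writing
\eqref{eq:def2} for $(z_j,\zeta_j)$ and taking the maximum over
$j\le i$, we obtain the claim with $\norm{P(\kappa_t-\kappa_s)}$ in place
of the variation. It remains to sum over partitions of $[s,t]$.
\end{proof}

Let $C_0([0,T];V)$ be the space of continuous paths starting at zero.
For $f\in L^1(0,T;H)$ and absolutely continuous $m\in C_0([0,T];V)$, let
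$\Gamma(x,f,m)$ be the weak solution to $\dot u+Au\ni f+\dot m$,
$u_0=x$. The following is proved as in \cite[\S2.2]{Ras}.

\begin{lemma}\label{lm:sko}
The map $\Gamma$ extends to a continuous non-anticipative map
\[
  \Gamma:K\times L^1(0,T;H)\times C_0([0,T];V)\longrightarrow C([0,T];K).
\]
Let $u=\Gamma(x,f,m)$ and $\kappa:=x+\int f+m-u$. Then
$u^*_T+\Var(P\kappa;[0,T])$ stays bounded when $x$ and $f$ range in
bounded sets and $m$ in an equicontinuous set. For two sets of data, the
function
\begin{equation}\label{eq:sko}
  \cE\Bigl(u-u'-(m-m'),\int_0^\cdot(f-f')\Bigr)
  -2\int_0^\cdot\ip{m-m'}{d(P\kappa-P\kappa')}
\end{equation}
is nonincreasing.
\end{lemma}
\begin{proof}
Let first $m$ and $m'$ be absolutely continuous. The last claim then
follows from \eqref{eq:det} and Lemma~\ref{lm:shift}. Consider an
interval $[s,t]$ on which $\norm{m-m_s}\le r/2$, and set
$y:=u-\bar z-(m-m_s)$. Lemmas~\ref{lm:shift} and \ref{lm:var} give
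\[
  \norm{y_t}^2+r\Var(P\kappa;[s,t])\le\norm{y_s}^2
  +C_V\int_s^t(1+\norm f)(1+\norm y).
\]
Gronwall's inequality, applied on finitely many such intervals, yields
the asserted bound. By \eqref{eq:sko}, on sets of data as in the
statement,
\[
  (u-u'-m+m')^{*2}_T\le\norm{x-x'}^2
  +C\bigl(\norm{f-f'}_{L^1(0,T;H)}+(m-m')^*_T\bigr).
\]
Hence $\Gamma$ has a continuous extension. The other assertions pass to
the limit, because the functions $P\kappa$ converge uniformly and have
uniformly bounded variation.
\end{proof}

\begin{prop}\label{prop:wp}
For every input $N=\int F+M$ and every $K$-valued initial datum
measurable at time zero there is a unique solution $X$. If $N$ takes
values in $V$, then $X=\Gamma(X_0,0,N)$. For any two solutions,
\begin{equation}\label{eq:ito}
  \cE(X-X',N-N')\ \text{ is nonincreasing},
\end{equation}
and, for every $p\ge2$ and every stopping time $\tau\le T$,
\begin{equation}\label{eq:stab}
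  \norm{(X-X')^*_\tau}_p\le C_p\norm[\Big]{\,\norm{X_0-X_0'}
  +\int_0^\tau\norm{F-F'}\,ds+[M-M']_\tau^{1/2}}_p .
\end{equation}
\end{prop}
\begin{proof}
Estimate \eqref{eq:stab} follows from \eqref{eq:ito} by stopping and by
the inequalities of Burkholder--Davis--Gundy and Young.

\emph{Existence.} If $M$ is $V$-valued, set $X:=\Gamma(X_0,F,M)$. For two
such processes, Lemma~\ref{lm:shift} shows that \eqref{eq:sko} equals
$\cE(X-X',N-N')$, which proves \eqref{eq:ito}. The choice $X'=z$,
$F'=\zeta$, $M'=0$ gives \eqref{eq:def}. If $F$ is $V$-valued too, then
clearly $X=\Gamma(X_0,0,N)$.

In general, set $X^i:=\Gamma(X_0,F,P_iM)$. Since $[M-P_iM]_T\to0$ in
probability, \eqref{eq:stab} shows that $X^i$ converges uniformly in
probability to a process $X$. Both \eqref{eq:def} and \eqref{eq:ito} are
preserved in the limit.

\emph{Uniqueness.} Let $U$ be any solution with input $N$ and $U_0=X_0$,
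and let $\kappa$ be its reaction. Let $u$ be an adapted process with
Lipschitz paths such that $g-\dot u\in Au$ a.e., where $g$ is continuous
and adapted. Write \eqref{eq:def2} on $[s,s+h]$ with
$(z,\zeta)=(u_s,g_s-\dot u_s)$, divide by $h$, integrate over
$s\in[0,t]$, and let $h\to0$. This gives
\[
  \cE(U,N)_t-\norm{X_0}^2+2\ip{u_t}{\kappa_t}-2\int_0^t\ip{\dot u}{\kappa}
  +2\int_0^t\ip{g-\dot u}{U-u}\le0 .
\]
Inserting $\kappa=X_0+N-U$ and integrating $\ip{u}{X_0+N}$ by parts, we
arrive at
\begin{equation}\label{eq:test}
  \cE\Bigl(U-u,N-\int_0^\cdot g\Bigr)\le\norm{X_0-u_0}^2 .
\end{equation}
Fix $i$. Let $f^j$ and $m^j$ be the convolutions of $F$ and $P_iM$,
extended by zero to negative times, with a smooth approximate identity
supported in $]0,1/j[$. Set $x^j:=(I+A/j)^{-1}X_0$. Then \eqref{eq:test}
applies to $u^j:=\Gamma(x^j,f^j,m^j)$, with $g=f^j+\dot m^j$. If
$\kappa^j$ is the reaction of $u^j$, Lemma~\ref{lm:shift} with
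$m=P_iM-m^j$ yields
\begin{multline*}
  \cE\Bigl(U-u^j-P_iM+m^j,\,N-\int_0^\cdot f^j-P_iM\Bigr)\\
  \le\norm{X_0-x^j}^2+2(P_iM-m^j)^*_T\Var(P_i\kappa-P_i\kappa^j;[0,T]).
\end{multline*}
By Lemmas~\ref{lm:var} and \ref{lm:sko}, almost surely the variation is
bounded in $j$ and $u^j\to X^i$ uniformly. Hence
$\cE(U-X^i,M-P_iM)\le0$. Letting $i\to\infty$ we get $U=X$.
\end{proof}

\begin{coroll}\label{cor:wp}
For every $E$-valued input $w$, the equation
$dY+AY\,dt\ni b(t,Y)\,dt+\sigma(Y)\,dw$, $Y_0=x$, has a unique solution.
If two pairs of coefficients agree on a closed ball, the solutions agree
until they leave it.
\end{coroll}
\begin{proof}
Let $\alpha$ be the drift of $w$, and let $\tau_j$ be the first time at
which $t+\int_0^t\norm\alpha+[w]_t$ reaches $j\varepsilon$, or $T$ if
there is none. For $\varepsilon$ small, depending only on the Lipschitz
constants, \eqref{eq:stab} with $p=2$ shows that the Picard map is a
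contraction on the square-integrable continuous extensions to
$[0,\tau_{j+1}]$ of a solution on $[0,\tau_j]$. Since $\tau_j=T$
eventually, a solution exists. The same estimate, stopped at the exit
from a ball, gives the other claims.
\end{proof}

A solution remains a solution if the filtration is enlarged in such a way
that the martingale part of $w$ remains a local martingale. By
uniqueness, it is then adapted to the smaller filtration. We shall use
this without further mention.

\section{An invariance principle}\label{sec:inv}
A \emph{pulse} is an $E$-valued process, vanishing for $t\le0$, of the
form
\[
  \xi_t=\int_0^ta_s\,ds+B_{t\wedge1},\qquad t\ge0,
\]
where $B$ is a Wiener process, possibly zero, and $a$ is a progressive
process such that
\begin{equation}\label{eq:pulse}
  \E a_t=0\quad\forall t\ge0,\qquad
  \sum_{l\ge0}(1+l)\theta_l<\infty,\qquad
  \theta_l:=\sup_{l\le t<l+1}\norm{a_t}_6 .
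\end{equation}
The term $B$ is needed only for the support theorem. Note that
$\sup_t\norm{\xi_t}\in L^6(\Omega)$. Let $Q$ be the covariance of
$\xi_\infty$, and set
\[
  c(s,y):=\E\sigma_2(y)(\xi_s,a_s),\qquad
  \bar c(y):=\int_0^\infty c(s,y)\,ds,
\]
with $a_s=0$ for $s<0$. The map $\bar c$ is Lipschitz continuous.

For $\delta\in\,]0,1]$, let $(\xi^k,a^k)$, $k\ge0$, be independent copies
of the pulse and of its filtration. The copies may depend on $\delta$.
Define
\[
  w^k_t:=\sqrt\delta\,\xi^k_{t/\delta-k},\qquad
  \alpha^k_t:=\frac1{\sqrt\delta}\,a^k_{t/\delta-k},\qquad
  w_\delta:=\sum_{k\ge0}w^k .
\]
For the filtration generated by the rescaled and shifted copies,
$w_\delta$ is an input. Its martingale part is a Wiener process
distributed as $B$, and its drift $\alpha=\sum_k\alpha^k$ satisfies
$\norm{\alpha_t}_6\le C\delta^{-1/2}$. If $B=0$, then \eqref{eq:Y} is a
deterministic evolution equation with a random parameter.

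\begin{thm}\label{thm:inv}
Let $Y_\delta$ be the solution to \eqref{eq:Y}, let $W$ be a Wiener
process with covariance $Q$, and let $X$ be the solution to
\[
  dX+AX\,dt\ni\bigl(b(t,X)+\bar c(X)\bigr)\,dt+\sigma(X)\,dW,\qquad X_0=x.
\]
Then $(w_\delta,Y_\delta)\to(W,X)$ in law in $C([0,T];E\times H)$ as
$\delta\to0$. If all processes are defined on one probability space and
$(w_\delta-W)^*_T\to0$ in probability, then $(Y_\delta-X)^*_T\to0$ in
probability.
\end{thm}

The proof requires several lemmas. We let $\delta\to0$ along an
arbitrary sequence, and write $t_k:=k\delta$ and
$I_k:=[t_k,t_{k+1}[\,\cap\,[0,T]$. Sums and maxima over $k$ are
restricted to $t_k\le T$. The $\sigma$-algebra generated by the copies of
index smaller than $k$ is denoted by $\cG_k$.

\begin{lemma}\label{lm:donsker}
One has $w_\delta\to W$ in law in $C([0,T];E)$.
\end{lemma}
\begin{proof}
For $t\in I_j$,
\[
  \norm[\Big]{w_\delta(t)-\sqrt\delta\sum_{k\le j}\xi^k_\infty}
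  \le\sqrt\delta\sum_{l=0}^j\sup_{s\ge l}
  \norm{\xi^{j-l}_s-\xi^{j-l}_\infty}.
\]
By \eqref{eq:pulse}, the right-hand side is $O(\delta^{1/2})$ in
$L^6(\Omega)$, so its maximum over $j$ is $O(\delta^{1/3})$. The claim
follows from Donsker's theorem for centered square-integrable
i.i.d.\ random variables in a Hilbert space (see \cite{Kue}).
\end{proof}

Until the last step of the proof of the theorem we assume that
\emph{$b$, $\sigma$ and $\sigma_2$ are bounded}.

\begin{lemma}\label{lm:taylor}
For all $y\in H$ and $e,e'\in E$,
\[
  \norm{\sigma(y+\sigma(y)e)e'-\sigma(y)e'-\sigma_2(y)(e,e')}
  \le C\norm e^2\norm{e'}.
\]
\end{lemma}
\begin{proof}
Let $\dot y_t=\sigma(y_t)e$, $y_0=y$. Then $\norm{y_t-y}\le C\norm e$ on
$[0,1]$, and $\norm{y_1-y-\sigma(y)e}\le C\norm e^2$. By (H2) and (H3),
the function $t\mapsto\sigma(y_t)e'$ has derivative
$\sigma_2(y_t)(e,e')$. Integrate over $[0,1]$ and use the Lipschitz
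continuity of $\sigma$ and $\sigma_2$.
\end{proof}

\subsection{A comparison process}
Fix $\eta\in\,]0,1]$. The process $X$ is continuous, adapted to the
filtration of $W$, and $X^*_T\in L^2(\Omega)$. Hence there are a partition
$0=s_0<\dots<s_n=T$, a compact set $\mathscr C\subset H$, and continuous
maps $g_i:C([0,s_i];E)\to\mathscr C$ such that the step function
\[
  \hat x_t(w):=g_i(w|_{[0,s_i]}),\qquad i=\max\{j:s_j\le t\},
\]
satisfies $\E\int_0^T\norm{\hat x_t(W)-X_t}^2\,dt\le\eta^2$. By
compactness and dominated convergence, we can choose $V$ so large that
\begin{multline}\label{eq:V}
  \sup_{\mathscr C}\norm{(I-P)\sigma}^2
  +\int_0^T\sup_{\mathscr C}\norm{(I-P)b(t,\cdot)}^2\,dt\\
  +\int_0^\infty\sup_{\mathscr C}\norm{(I-P)c(s,\cdot)}\,ds\le\eta^2 .
\end{multline}
From now on, \emph{constants denoted by $C$ do not depend on $\eta$,
$\hat x$, $V$, $\delta$, or on the indices $k$ and $l$}. We take $\delta$
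so small that $n\sqrt\delta\le1$.

For $w\in C([0,T];E)$ define
\[
  \mu(w):=\int_0^\cdot P\bigl(b(s,\hat x_s(w))+\bar c(\hat x_s(w))\bigr)\,ds
  +\int_0^\cdot P\sigma(\hat x_s(w))\,dw_s,
\]
where the last integral is a finite sum, and set
$\Psi(w):=\Gamma(x,0,\mu(w))$. The map $\Psi$ is continuous by
Lemma~\ref{lm:sko}. By Proposition~\ref{prop:wp} and \eqref{eq:V},
\begin{equation}\label{eq:PsiX}
  \norm{(\Psi(W)-X)^*_T}_2\le C\eta .
\end{equation}
We shall show that $Y:=Y_\delta$ is close to $\Psi(w_\delta)$.

Write $\hat x_t:=\hat x_t(w_\delta)$, and set
\[
  c_\delta(t,y):=\sum_kc(t/\delta-k,y),\qquad
  F_t:=P(b+c_\delta)(t,\hat x_t),\qquad G_t:=P\sigma(\hat x_t).
\]
These functions are bounded by $C$, since $\norm{c(s,y)}\le C\theta_l$
for $l\le s<l+1$. Let $Z$ be the solution with $Z_0=x$ and input
$\int F\,dt+\int G\,dw_\delta$. By \eqref{eq:pulse},
$\norm{\int_0^tc_\delta(s,y)\,ds-t\bar c(y)}\le C\delta$. The input of $Z$
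is therefore $V$-valued and within $Cn\delta$ of $\mu(w_\delta)$. The
continuity of $\Gamma$ and Lemma~\ref{lm:donsker} imply that
\begin{equation}\label{eq:ZPsi}
  (Z-\Psi(w_\delta))^*_T\to0\ \text{ in probability},\qquad
  (w_\delta,Z)\to(W,\Psi(W))\ \text{ in law}.
\end{equation}
Finally, let
\[
  D:=Y-Z,\qquad \pi_t:=\eta+1\wedge\norm{Z_t-\hat x_t},\qquad
  \rho_t:=\norm{D_t}+\pi_t,
\]
so that $\norm{\sigma(Y_t)-G_t}\le C(1\wedge\rho_t)$. By \eqref{eq:ZPsi},
both $\E\int_0^T\pi_t^2\,dt$ and $\delta\sum_k\E\pi_{t_k}^2$ converge to
\[
  \E\int_0^T\bigl(\eta+1\wedge\norm{\Psi(W)_t-\hat x_t(W)}\bigr)^2\,dt.
\]
Hence, by \eqref{eq:PsiX} and the choice of $\hat x$,
\begin{equation}\label{eq:pi}
  \lim_{\delta\to0}\Bigl(\E\int_0^T\pi_t^2\,dt
  +\delta\sum_k\E\pi_{t_k}^2\Bigr)\le C\eta^2 .
\end{equation}

\subsection{A priori estimates}
A pair $(k,s)$ with $s\in I_{k+l}$, $l\ge0$, is said to have \emph{lag}
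$l$. It is \emph{regular} if $]t_k,s]$ contains none of the points $s_i$.
In that case $\hat x$ and $G$ are constant on $[t_k,s]$ and
$\cG_k$-measurable. For a given lag $l$, the times $s$ belonging to
irregular pairs form a set of measure at most $n(1+l)\delta$.

For a solution $U$ on $[t_k,s]$, set
\[
  \Theta_{k,s}(U):=\sup_{t_k\le t\le s}\norm{U_t-S(t-t_k)U_{t_k}}.
\]
Since the coefficients are bounded, \eqref{eq:stab} gives
\begin{equation}\label{eq:Theta}
  \norm{\Theta_{k,s}(U)}_6\le C(1+l)\sqrt\delta\qquad\text{for }U=Y,Z.
\end{equation}

\begin{lemma}\label{lm:crude}
Let $\psi$ be a progressive $E$-valued process, and $\lambda$ a positive
process with $\Lambda:=\sup_s\norm{\lambda_s}_2<\infty$. Assume that for
each $k$ there is a $\cG_k$-measurable process $\psi^k$ on $[t_k,T]$ such
that $\norm{\psi_s}\le\lambda_s$, $\norm{\psi^k_s}\le\lambda_{t_k}$, and,
for regular pairs,
\[
  \norm{\psi_s-\psi^k_s}\le(\lambda_s+\lambda_{t_k})
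  \bigl(\Theta_{k,s}(Y)+\Theta_{k,s}(Z)\bigr).
\]
Then, for every $l\ge0$,
\[
  \sum_k\int_{I_{k+l}}\abs{\E\ip{\psi_s}{\alpha^k_s}}\,ds
  \le C(1+l)\theta_l\Lambda,
  \qquad\text{and}\qquad
  \E\sup_{t\le T}\abs[\Big]{\int_0^t\ip{\psi}{dw_\delta}}\le C\Lambda .
\]
\end{lemma}
\begin{proof}
By H\"older's inequality and \eqref{eq:Theta}, the expectation of
$\norm{\psi_s-\psi^k_s}\norm{\alpha^k_s}$ is at most
$C(1+l)\theta_l\Lambda$ for regular pairs of lag $l$, and at most
$2\theta_l\Lambda\delta^{-1/2}$ for irregular ones. As $n\sqrt\delta\le1$,
\begin{equation}\label{eq:crude}
  \sum_k\int_{I_{k+l}}\E\norm{\psi_s-\psi^k_s}\norm{\alpha^k_s}\,ds
  \le C(1+l)\theta_l\Lambda .
\end{equation}
This proves the first claim, because $\alpha^k_s$ is centered and
independent of $\cG_k$. For the same reason, for fixed $l$ the variables
$\int_{I_{k+l}}\ip{\psi^k}{\alpha^k}\,ds$, $k\ge0$, are martingale
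differences, and
\[
  \sum_k\E\Bigl(\int_{I_{k+l}}\norm{\psi^k}\norm{\alpha^k}\,ds\Bigr)^2
  \le C\theta_l^2\Lambda^2 .
\]
Apply Doob's inequality to the sum over the intervals contained in
$[0,t]$, and bound the one remaining term by the square root of the sum
of squares. This yields
\[
  \E\sup_{t\le T}\abs[\Big]{\sum_k\int_{I_{k+l}\cap[0,t]}
  \ip{\psi^k}{\alpha^k}\,ds}\le C\theta_l\Lambda .
\]
Adding \eqref{eq:crude} and summing over $l$, we obtain the second claim
for the drift of $w_\delta$. For its martingale part we use Doob's
inequality again.
\end{proof}

Let $\kappa^Y$ and $\kappa^Z$ be the reactions of $Y$ and $Z$, and set
$v(I):=\Var(P\kappa^Y;I)+\Var(P\kappa^Z;I)$.

\begin{lemma}\label{lm:ap}
One has
\begin{gather}
  \E D^{*2}_T\le C\sup_{t\le T}\norm{\rho_t}_2,\qquad
  \sup_{t\le T}\norm{\rho_t}_2\le C,\label{eq:ap1}\\
  \lim_{\delta\to0}\E\Bigl(v([0,T])\max_k\,(w^k)^*_T\Bigr)=0.\label{eq:ap2}
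\end{gather}
\end{lemma}
\begin{proof}
Let $y^k_s:=S(s-t_k)Y_{t_k}$ and $z^k_s:=S(s-t_k)Z_{t_k}$, so that
$\norm{y^k_s-z^k_s}\le\rho_{t_k}$. Lemma~\ref{lm:crude} applies to
\begin{equation}\label{eq:psi}
  \psi:=(\sigma(Y)-G)^\top D,\qquad
  \psi^k:=(\sigma(y^k)-G_{t_k})^\top(y^k-z^k),\qquad\lambda:=C\rho,
\end{equation}
since, for regular pairs,
\[
  \psi-\psi^k=(\sigma(Y)-G)^\top(D-y^k+z^k)
  +(\sigma(Y)-\sigma(y^k))^\top(y^k-z^k).
\]
By \eqref{eq:ito},
\begin{equation}\label{eq:D}
  \norm{D_t}^2\le2\int_0^t\ip{D}{b(s,Y)-F}\,ds+2\int_0^t\ip{\psi}{dw_\delta}
  +C\int_0^t(1\wedge\rho)^2\,ds,
\end{equation}
and the first inequality in \eqref{eq:ap1} follows. The number
$\Lambda:=\sup_t\norm{\rho_t}_2$ is finite by \eqref{eq:stab}, and
satisfies $\Lambda\le2+(C\Lambda)^{1/2}$. This gives the second one.

Lemma~\ref{lm:crude} also applies to $\sigma(Y)^\top(Y-\bar z)$ and to
$G^\top(Z-\bar z)$, with the analogous choice of $\psi^k$ and with
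$\lambda=C_V(1+\norm U)$, where $U=Y$ or $U=Z$. Lemma~\ref{lm:var} then
yields
\[
  \E U^{*2}_T+\E\Var(P\kappa^U;[0,T])\le
  C_V\bigl(1+\sup_t\norm{U_t}_2\bigr).
\]
Hence $\norm{U^*_T}_2\le C_V$ and $\norm{v([0,T])}_1\le C_V$. If the drift
term in Lemma~\ref{lm:var} is instead estimated by H\"older's inequality
and $\norm{\alpha_t}_6\le C\delta^{-1/2}$, one gets
$\norm{v([0,T])}_{3/2}\le C_V\delta^{-1/2}$. By interpolation,
$\norm{v([0,T])}_{6/5}\le C_V\delta^{-1/4}$. Since
$\norm{\max_k(w^k)^*_T}_6\le C\delta^{1/3}$, \eqref{eq:ap2} follows.
\end{proof}

\subsection{The response to a single pulse}
Fix $l\ge0$ and let $(k,s)$ be a regular pair of lag $l$. In this
subsection $o(\cdot)$ refers to $\delta\to0$, with $l$, $\eta$, the
functional $\hat x$ and $V$ fixed, and is uniform over such pairs. We
write $\hat x$ and $G$ for the constant values on $[t_k,s]$, and
$\rho:=\rho_{t_k}$.

Let $Y'$ and $Z'$ solve the equations of $Y$ and $Z$ on $[t_k,s]$,
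starting from $Y_{t_k}$ and $Z_{t_k}$, with $w_\delta$ replaced by
$w':=w_\delta-w^k$. The family $(Y',Z',w',\hat x,\rho)$ is independent of
the $k$-th pulse. Let $\Theta$ be the sum of $\Theta_{k,s}(U)$ over
$U=Y,Z,Y',Z'$. As in \eqref{eq:Theta},
$\norm\Theta_6\le C(1+l)\sqrt\delta$. Set
\[
  \varepsilon:=1\wedge\Bigl(\Theta+\sup_{t\le(1+l)\delta}
  \norm{S(t)Z_{t_k}-Z_{t_k}}\Bigr).
\]
The laws of $Z$ are tight in $C([0,T];K)$ by \eqref{eq:ZPsi}, and
$S(t)\to I$ uniformly on compact subsets of $K$ as $t\to0$. Therefore
$\norm\varepsilon_3=o(1)$. On $[t_k,s]$, the contractivity of $S$ gives
\begin{equation}\label{eq:near1}
  \norm{Y-Y'}+\norm{Z-Z'}\le\Theta,\qquad\norm{Y'-Z'}\le\rho+\Theta,
\end{equation}
as well as $1\wedge\norm{U-\hat x}\le\rho+\varepsilon$ for $U=Y,Y'$. Thus
\begin{equation}\label{eq:near2}
  \norm{\sigma(Y)-G}+\norm{\sigma(Y')-G}
  +\norm{\sigma_2(Y')-\sigma_2(\hat x)}\le C(\rho+\varepsilon).
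\end{equation}
Moreover, any random variable $\gamma$ depending only on the $k$-th pulse
is independent of $\rho$, hence
\begin{equation}\label{eq:ind}
  \norm{(\rho+\varepsilon)\gamma}_2\le(\norm\rho_2+o(1))\norm\gamma_6 .
\end{equation}
Let us define
\[
  R:=Y-Y'-Gw^k,\qquad\tilde R:=Z-Z'-Gw^k,\qquad
  \nu_k:=\E\bigl((w^k)^*_T\,v(I_k\cup\dots\cup I_{k+l})\bigr).
\]
By \eqref{eq:ap2},
\begin{equation}\label{eq:nu}
  \sum_k\nu_k=o(1).
\end{equation}
The next estimate is the central one: the response of both $Y$ and $Z$ to
the pulse is $Gw^k$, as if $A$ were absent, up to an error in which the
variation appears only through $\nu_k$.

\begin{lemma}\label{lm:trans}
One has
$\E\norm{R_s}^2+\E\norm{\tilde R_s}^2\le C(\delta\E\rho^2+\nu_k)+o(\delta)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ito} and Lemma~\ref{lm:shift} with $m=Gw^k$, for
$t\in[t_k,s]$,
\[
  \norm{R_t}^2\le2\int_{t_k}^t\ip{R}{dL}+[L]_t
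  +2\int_{t_k}^t\ip{Gw^k}{d(P\kappa^Y-P\kappa^{Y'})},
\]
where $L_{t_k}=0$ and
\[
  dL=\bigl(b(t,Y)-b(t,Y')\bigr)\,dt+\bigl(\sigma(Y)-\sigma(Y')\bigr)\,dw'
  +\bigl(\sigma(Y)-G\bigr)\,dw^k .
\]
The expectation of the integral with respect to $P\kappa^Y$ is at most
$C\nu_k$. The variation of $P\kappa^{Y'}$ is integrable by
Lemma~\ref{lm:var}, and $w^k$ is centered at every time and independent
of $(G,\kappa^{Y'})$. Hence the integral with respect to $P\kappa^{Y'}$
has expectation zero.

Let $f$ be the drift of $L$. For $t\in I_{k+j}$, $j\le l$,
\eqref{eq:near1}--\eqref{eq:ind} give
\[
  \norm{f_t}_2\le C\delta^{-1/2}\norm\Theta_6
  +C\delta^{-1/2}\theta_j\bigl(\norm\rho_2+o(1)\bigr),
\]
so that
$\int_{t_k}^s\norm{f_t}_2\,dt\le C\sqrt\delta\,\norm\rho_2+o(\sqrt\delta)$.
The martingale part of $w^k$ is constant after $t_{k+1}$, hence
\[
  \E[L]_s\le C(1+l)\delta\E\Theta^2+C\delta\E(\rho+\varepsilon)^2
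  \le C\delta\E\rho^2+o(\delta).
\]
The local martingale part of $\int\ip{R}{dL}$ is a martingale, because
the coefficients are bounded and $\sup\norm R\in L^2(\Omega)$. The finite
number $\phi:=\sup_{t_k\le t\le s}\norm{R_t}_2$ thus satisfies
\[
  \phi^2\le\phi\bigl(C\sqrt\delta\,\norm\rho_2+o(\sqrt\delta)\bigr)
  +C\delta\E\rho^2+C\nu_k+o(\delta),
\]
and Young's inequality gives the bound on $R$. The argument for
$\tilde R$ is the same, with $L=0$.
\end{proof}

We can now identify the correction term. With $\psi$ as in
\eqref{eq:psi}, set, for any pair $(k,s)$,
\[
  \Delta_{k,s}:=\E\ip{\psi_s}{\alpha^k_s}
  -\E\ip{D_s}{c(s/\delta-k,\hat x_s)}.
\]

\begin{lemma}\label{lm:corr}
For regular pairs of lag $l$,
$\abs{\Delta_{k,s}}\le C\theta_l\bigl(\E\rho_{t_k}^2+\nu_k/\delta\bigr)+o(1)$.
\end{lemma}
\begin{proof}
All processes are evaluated at time $s$. Let $D':=Y'-Z'$. Since
$D=D'+R-\tilde R$,
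\begin{align*}
  \ip{\psi}{\alpha^k}
  &=\ip{D'}{(\sigma(Y')-G)\alpha^k}
   +\ip{R-\tilde R}{(\sigma(Y)-G)\alpha^k}\\
  &\quad+\ip{D'}{(\sigma(Y)-\sigma(Y'))\alpha^k}.
\end{align*}
The first term has mean zero, by independence. By \eqref{eq:near2} and
\eqref{eq:ind}, the mean of the second is bounded in absolute value by
\begin{equation}\label{eq:e1}
  C\theta_l\,\delta^{-1/2}\norm{R-\tilde R}_2\bigl(\norm\rho_2+o(1)\bigr).
\end{equation}
For the third, write $Y=Y'+\sigma(Y')w^k+(G-\sigma(Y'))w^k+R$.
Lemma~\ref{lm:taylor} and \eqref{eq:near2} yield
\[
  \norm{(\sigma(Y)-\sigma(Y'))\alpha^k-\sigma_2(\hat x)(w^k,\alpha^k)}
  \le C\bigl(\norm R+(\rho+\varepsilon)\norm{w^k}+\norm{w^k}^2\bigr)
  \norm{\alpha^k}.
\]
By independence and \eqref{eq:near1}, the $L^2(\Omega)$ norm of
$\norm{D'}\norm{\alpha^k}$ is at most
$\theta_l\delta^{-1/2}(\norm\rho_2+o(1))$. By the Cauchy--Schwarz
inequality and \eqref{eq:ind}, the mean of the third term therefore
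differs from $\E\ip{D'}{\sigma_2(\hat x)(w^k,\alpha^k)}$ by at most
\begin{equation}\label{eq:e2}
  C\theta_l\bigl(\norm\rho_2+o(1)\bigr)
  \bigl(\delta^{-1/2}\norm R_2+\norm\rho_2+o(1)\bigr).
\end{equation}
Finally, by independence and $\norm{D-D'}\le\Theta$,
\[
  \E\ip{D'}{\sigma_2(\hat x)(w^k,\alpha^k)}
  =\E\ip{D'}{c(s/\delta-k,\hat x)}=\E\ip{D}{c(s/\delta-k,\hat x)}+o(1).
\]
It remains to apply Young's inequality and Lemma~\ref{lm:trans} to
\eqref{eq:e1} and \eqref{eq:e2}.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $g(t):=\sup_{s\le t}\E\norm{D_s}^2$. Taking expectations in
\eqref{eq:D},
\begin{align*}
  \E\norm{D_t}^2&\le2\E\int_0^t
  \ip{D_s}{b(s,Y_s)+c_\delta(s,\hat x_s)-F_s}\,ds+C\E\int_0^t\rho_s^2\,ds\\
  &\quad+2\sum_{l\ge0}\sum_k\int_{I_{k+l}\cap[0,t]}\abs{\Delta_{k,s}}\,ds .
\end{align*}
The first integrand is at most
$C\rho_s^2+\norm{(I-P)(b+c_\delta)(s,\hat x_s)}^2$. The integral of the
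last square is at most $C\eta^2$, by \eqref{eq:V} and the boundedness of
$c_\delta$.

To estimate the double sum, fix $l_0$. By Lemma~\ref{lm:crude} and
\eqref{eq:ap1}, the lags $l>l_0$ contribute at most
$C\sum_{l>l_0}(1+l)\theta_l$, which is less than $\eta^2$ for $l_0$ large.
Since $\abs{\Delta_{k,s}}\le C\theta_l\delta^{-1/2}$ for all pairs, the
irregular ones contribute at most $Cn\sqrt\delta$. By
Lemma~\ref{lm:corr} and \eqref{eq:nu}, the regular pairs with $l\le l_0$
contribute at most
\[
  C\int_0^tg(s)\,ds+C\delta\sum_k\E\pi_{t_k}^2+o(1).
\]
Recalling \eqref{eq:pi}, we find that, for all sufficiently small
$\delta$,
\[
  g(t)\le C\int_0^tg(s)\,ds+C\eta^2\qquad\forall t\in[0,T].
\]
Hence $g(T)\le C\eta^2$.

We next pass to the uniform norm. We claim that
\begin{equation}\label{eq:sup}
  \E D^{*2}_T\le C\Bigl(\E\int_0^T\rho_s^2\,ds
  +\delta\sum_k\E\rho_{t_k}^2\Bigr)^{1/2}+Cn\sqrt\delta .
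\end{equation}
To see this, repeat the proof of Lemma~\ref{lm:crude} for \eqref{eq:psi},
without replacing $\norm{\lambda_s}_2$ and $\norm{\lambda_{t_k}}_2$ by
their supremum. Denote by $\bar\Lambda$ the square root in
\eqref{eq:sup}. By the Cauchy--Schwarz inequality in time, the regular
pairs contribute at most $C(1+l)\theta_l\bar\Lambda$ to
\eqref{eq:crude}. By \eqref{eq:ap1}, the irregular ones contribute at
most $C(1+l)\theta_l\,n\sqrt\delta$. The sum of squares is at most
$C\theta_l^2\bar\Lambda^2$. The suprema of the Wiener integral and of the
other terms of \eqref{eq:D} have expectation at most $C\bar\Lambda$. This
proves \eqref{eq:sup}.

By \eqref{eq:pi} and the bound on $g$, we obtain
$\limsup_\delta\E D^{*2}_T\le C\eta$. Together with \eqref{eq:ZPsi} and
\eqref{eq:PsiX}, this shows that for every $\eta$ there is a continuous
map $\Psi$ such that
\[
  \limsup_{\delta\to0}\E\bigl(1\wedge(Y_\delta-\Psi(w_\delta))^*_T\bigr)
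  +\E(X-\Psi(W))^*_T\le C\sqrt\eta .
\]
Now $(w_\delta,\Psi(w_\delta))\to(W,\Psi(W))$ in law, and in probability
if $w_\delta\to W$ in probability. Since $C$ does not depend on $\eta$,
both assertions follow for bounded coefficients.

In the general case, let $\chi$ be a smooth function of $\norm y^2$, equal
to one for $\norm y\le r$ and to zero for $\norm y\ge r+1$. The
coefficients $\chi b$ and $\chi\sigma$ are bounded and satisfy
(H1)--(H3), with $\sigma_2$ replaced by the bounded Lipschitz map
\[
  \chi^2\sigma_2(e,e')+\chi\ip{\nabla\chi}{\sigma e}\,\sigma e'.
\]
By Corollary~\ref{cor:wp}, the corresponding solutions $Y^r_\delta$ and
$X^r$ agree with $Y_\delta$ and $X$ until their norm reaches $r$. By what
has been proved,
\[
  \limsup_{\delta\to0}\P\bigl((Y_\delta^r)^*_T\ge r\bigr)
  \le\P\bigl((X^r)^*_T\ge r\bigr)=\P(X^*_T\ge r).
\]
The right-hand side tends to zero as $r\to\infty$, and the theorem
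follows.
\end{proof}

\begin{thm}\label{thm:WZ}
Let $W$ be an $E$-valued Wiener process with covariance $Q$, and let $X$
solve \eqref{eq:0}. Let $w_\delta$ be either
\begin{itemize}
\item[\emph{(a)}] the polygonal interpolation of $W$ with step $\delta$,
  or
\item[\emph{(b)}] the process
  $\delta^{-1}\int_0^t\varphi((t-s)/\delta)W_s\,ds$, where
  $\int_0^\infty\varphi=1$ and $\abs{\varphi(t)}\le C(1+t)^{-3}$.
\end{itemize}
Then the weak solutions to
$\dot Y+AY\ni b(t,Y)+\sigma(Y)\dot w_\delta$, $Y_0=x$, converge to $X$ in
probability in $C([0,T];H)$. They converge to $X$ in law if $w_\delta$ is
the polygonal random walk with time step $\delta$ and increments
$\sqrt\delta\,e_k$, where the $e_k\in L^6(\Omega;E)$ are i.i.d.\ and
centered, with covariance $Q$.
\end{thm}
\begin{proof}
Let $\beta^k_s:=\delta^{-1/2}(W_{(k+s)\delta}-W_{k\delta})$,
$s\in[0,1]$, and extend $\varphi$ by zero to negative times. In the three
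cases, take $B=0$ and let $a^k_t$ be
\[
  \beta^k_1\mathbf 1_{[0,1[}(t),\qquad
  \int_0^1\varphi(t-s)\,d\beta^k_s,\qquad e_k\mathbf 1_{[0,1[}(t),
\]
respectively, each with its constant filtration. Then \eqref{eq:pulse}
holds and $\xi_\infty$ has covariance $Q$. The cross-covariance of $\xi_s$
and $a_s$ is a multiple of $Q$, hence symmetric, so that
$\bar c=\frac12\E\sigma_2(\xi_\infty,\xi_\infty)=c_Q$. In cases (a) and (b),
$w_\delta\to W$ uniformly almost surely. Now apply
Theorem~\ref{thm:inv}.
\end{proof}

The choice $\varphi(t)=e^{-t}$ corresponds to Ornstein--Uhlenbeck noise.

\begin{rmk}\label{rmk:res}
The condition $\E a_t=0$ cannot be weakened to $\E\xi_\infty=0$. Let $H$
be the complex space $\ell^2$, regarded as a real one, and let
$(Ay)_j=-2\pi\mathrm i\,4^jy_j$, which is skew-adjoint. Take $E=\R$,
$T=1$, $x=0$, $b=0$, and let $\sigma$ be the constant vector
$(2^{-j/2})_j$. The deterministic pulse
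$\xi_t=\mathbf 1_{[0,1]}(t)\sin2\pi t$ gives
$w_\delta(t)=\sqrt\delta\sin(2\pi t/\delta)$. For $\delta=4^{-j}$, the
$j$-th coordinate of $Y_\delta(1)$ is
\[
  2^{-j/2}\int_0^1e^{2\pi\mathrm i4^j(1-s)}\,2\pi2^j\cos(2\pi4^js)\,ds
  =\pi2^{j/2}\longrightarrow\infty .
\]
On the other hand, $w_\delta$ is scalar and tends to zero in $C^\gamma$
for every $\gamma<1/2$, hence also as a $\gamma$-H\"older geometric rough
path. The solution map is therefore not even locally bounded in these
metrics.
\end{rmk}

\section{A support theorem}\label{sec:supp}
Let $X$ solve \eqref{eq:0}, where $W$ has covariance $Q$. For
$h\in W^{1,1}(0,T;E)$ with $h_0=0$, let $\Phi(h)$ be the weak solution to
\[
  \dot u+Au\ni b(t,u)+\sigma(u)\dot h,\qquad u_0=x .
\]
By \eqref{eq:det} and Gronwall's inequality, $\Phi$ is continuous from
$W^{1,1}(0,T;E)$ to $C([0,T];H)$. Let $\mathscr H$ be the Cameron--Martin
space of $W$, that is, the space of $h\in W^{1,2}(0,T;Q^{1/2}E)$ with
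$h_0=0$.

As in the approach of Millet and Sanz-Sol\'e \cite{MSS}, we obtain both
inclusions from one approximation theorem, combined with a change of
measure. The change of measure used here turns finitely many components
of the noise into fast Ornstein--Uhlenbeck processes.

\begin{thm}\label{thm:supp}
The support of the law of $X$ in $C([0,T];H)$ is the closure of
$\Phi(\mathscr H)$.
\end{thm}
\begin{proof}
Denote the support by $\Sigma$. By Theorem~\ref{thm:WZ}, the law of $X$
does not depend on the filtered probability space. Let $\Pi_m$ be the
projection on the span of the eigenvectors $f_i$, $i\le m$. Let
$\mathscr H_0\subset\mathscr H$ consist of the Lipschitz paths with values
in the range of some $\Pi_m$. Both the elements of $\mathscr H$ and the
polygonal interpolations of $W$ are limits in $W^{1,1}(0,T;E)$ of
elements of $\mathscr H_0$. Hence $\Phi(\mathscr H)$ and
$\Phi(\mathscr H_0)$ have the same closure, and this closure contains
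$\Sigma$ by Theorem~\ref{thm:WZ}.

Conversely, let $h\in\mathscr H_0$, and take $m$ so large that
$\Pi_mh=h$. Let $B$ be a Wiener process with covariance $Q$, and define a
pulse by
\[
  \xi_t=B_{t\wedge1}-\int_0^t\Pi_m\xi_s\,ds .
\]
The process $a=-\Pi_m\xi$ is centered Gaussian and decays exponentially,
so \eqref{eq:pulse} holds. The covariance of $\xi_\infty=(I-\Pi_m)B_1$ is
$Q_m:=(I-\Pi_m)Q$. The components of $\xi$ are independent, and It\^o's
formula gives
\[
  0=\E\ip{\xi_\infty}{f_i}^2
  =2\E\int_0^\infty\ip{\xi_s}{f_i}\ip{a_s}{f_i}\,ds+q_i,\qquad i\le m .
\]
Therefore $c_Q+\bar c=c_{Q_m}$. Let $Y_\delta$ solve
\begin{equation}\label{eq:shifted}
  dY+AY\,dt\ni\bigl(b(t,Y)+c_Q(Y)+\sigma(Y)\dot h\bigr)\,dt
  +\sigma(Y)\,dw_\delta,\qquad Y_0=x .
\end{equation}
The process $h+w_\delta$ is a Wiener process with covariance $Q$ plus the
integral of $\dot h+\alpha$. For fixed $\delta$, the latter is a Gaussian
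process in the range of $\Pi_m$, with bounded mean and covariance. It thus
satisfies Novikov's condition on all sufficiently short intervals, which
suffices for Girsanov's theorem (see \cite[Corollary~3.5.14]{KS}). Hence
$h+w_\delta$ is a Wiener process with covariance $Q$ under a probability
measure equivalent to $\P$. Inequality \eqref{eq:def} is unaffected by
this change of measure, so $Y_\delta$ has the law of $X$ under the new
measure. In particular, $\P(Y_\delta\in\Sigma)=1$.

The drift in \eqref{eq:shifted} satisfies (H1). By
Theorem~\ref{thm:inv}, $Y_\delta$ converges in law to the solution $X^m$
to
\[
  dX^m+AX^m\,dt\ni\bigl(b(t,X^m)+c_{Q_m}(X^m)+\sigma(X^m)\dot h\bigr)\,dt
  +\sigma(X^m)\,dW^m,\qquad X^m_0=x,
\]
where $W^m$ has covariance $Q_m$. As $\Sigma$ is closed, $X^m\in\Sigma$
almost surely. Finally,
$\norm{c_{Q_m}(y)}\le C(1+\norm y)\operatorname{Tr}Q_m$, so
\eqref{eq:stab} and Gronwall's inequality yield
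\[
  \E(X^m-\Phi(h))^{*2}_T\le C_h\operatorname{Tr}Q_m\longrightarrow0
\]
as $m\to\infty$. Thus $\Phi(h)\in\Sigma$.
\end{proof}

\begin{coroll}
Let $\mathscr C\subset H$ be closed and let $\mathscr U\subset H$ be open.
Then $X$ remains in $\mathscr C$ almost surely if and only if $\Phi(h)$
remains in $\mathscr C$ for every $h\in\mathscr H$. Moreover,
$\P(X_T\in\mathscr U)>0$ if and only if $\Phi(h)_T\in\mathscr U$ for some
$h\in\mathscr H$.
\end{coroll}
\begin{proof}
The two corresponding sets of paths are closed and open, respectively.
\end{proof}

\section{Examples}\label{sec:ex}
The operators below are well known to be maximal monotone (see
\cite{Barbu,Bre}), so only the noise has to be checked. Let
$\cO\subset\R^d$ be a smooth bounded domain, and let $E=H^s(\cO)$ with
$s>d/2$, which is compactly embedded in $L^\infty(\cO)$. Let
$g\in C^1(\R)$ be such that $g$ and $gg'$ are Lipschitz continuous. On
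$H=L^2(\cO)$, the map $\sigma(u)e:=g(u)e$ satisfies (H2). By dominated
convergence it satisfies (H3), with $\sigma_2(u)(e,e')=(gg')(u)\,ee'$.
Theorems~\ref{thm:inv}, \ref{thm:WZ} and \ref{thm:supp} thus apply to the
following equations, in any dimension.

\smallskip\noindent
\emph{Singular semilinear equations and obstacle problems.} Consider
\[
  du-\Delta u\,dt+\beta(u)\,dt\ni g(u)\circ dW,\qquad u|_{\partial\cO}=0,
\]
where $\beta=\partial j$ is any maximal monotone graph in $\R\times\R$
with $0\in\beta(0)$ and $\dom(\beta)\ne\{0\}$. The obstacle problem
corresponds to $j$ being the indicator function of $[0,\infty[$. If
$\dom(\beta)=\R$ and $j(-r)\le C(1+j(r))$, variational solutions in the
class of Marinelli and Scarpa \cite{MS18,MS20} satisfy
Definition~\ref{def:sol}. This follows by applying their It\^o formula
\cite[Theorem~3.2]{MS20} to $u-z$. Our theorems therefore describe those
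solutions.

\smallskip\noindent
\emph{Singular diffusions.} One may take for $A$ the subdifferential of
any convex lower semicontinuous functional on $L^2(\cO)$ with dense
domain. This includes the $p$-Laplace equation for all $p>1$ and the total
variation flow
\[
  du=\operatorname{div}\bigl(\nabla u/\abs{\nabla u}\bigr)\,dt+g(u)\circ dW .
\]

\smallskip\noindent
\emph{Damped wave equations.} On $H^1_0(\cO)\times L^2(\cO)$, let
$A(u,v)=(-v,-\Delta u+\beta(v))$ and $\sigma(u,v)e=(0,g(v)e)$, where
$\beta$ is continuous, nondecreasing, of arbitrary growth, and
$\beta(0)=0$. Here $A$ is not a subdifferential and has no smoothing
effect.

\smallskip\noindent
\emph{Reflected diffusions.} If $A$ is the normal cone to a non-empty
closed convex set $K$ in any separable Hilbert space, and $\sigma$
satisfies (H2) and (H3) on the closed affine hull of $K$, then
\eqref{eq:0} describes a diffusion normally reflected in $K$. The set $K$
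may have empty interior, and no regularity of its boundary is required.

\end{document}
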